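\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\BD}{\mathcal{BD}}
\newcommand{\Db}{\overset{\bullet}{D}}

\title{Maximal monotone boundary conditions via the partial inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We give a short proof of Trostorff's theorem that the maximal monotone
restrictions of a block operator
$\left(\begin{smallmatrix}0&D\\G&0\end{smallmatrix}\right)$ correspond to the
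maximal monotone relations on a boundary data space. Exchanging two coordinates
in the graph splits such a restriction into its boundary relation and two
trivial summands. The proof uses only the projection theorem and the definition
of maximality.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords and phrases:} maximal monotone relations, partial
inverse, boundary data spaces, nonlinear boundary conditions

\noindent\textbf{Mathematics subject classification 2020:} 47H05, 47B44, 47A06
\par}

\section{Introduction}

The wave equation, the heat equation and Maxwell's equations all fit Picard's
scheme $(\partial_0\mathcal{M}+A)u=f$, in which $\partial_0$ is the time
derivative and $\mathcal{M}$ describes the material \cite{Picard}. The spatial
part $A$ acts like a matrix
\begin{equation}\label{eq:block}
B=\begin{pmatrix}0&D\\G&0\end{pmatrix},
\end{equation}
for example with $G=\operatorname{grad}$ and $D=\operatorname{div}$. Its domain
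is determined by a boundary condition, possibly a nonlinear one, and the
solution theory in \cite{T12} requires $A$ to be maximal monotone. Trostorff
\cite[Theorem 3.1]{T14} showed that this happens exactly when the boundary
condition is given by a maximal monotone relation on the boundary data space of
$G$. He had obtained the sufficiency earlier in \cite{T12}.

The purpose of this note is to derive the full theorem from one observation.
Regroup the four entries of a point in the graph of $B$:
\[
\bigl((u,v),(Dv,Gu)\bigr)\longmapsto\bigl((u,Gu),(Dv,v)\bigr).
\]
This does not affect monotonicity. The two vectors on the right, however, vary
independently in two closed subspaces whose projections commute. The
intersection of these subspaces is the boundary data space, and the boundary
values of $u$ and $v$ are the components of the two vectors in that
intersection. What remains is a statement about three orthogonal subspaces, in
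which no unbounded operator occurs.

The original proof in \cite{T14} rests on an abstract Green formula and on
Minty's theorem \cite{Minty}. For sufficiency it shows that $A$ is closed, and
solves $(1+A)(u,v)=(f,g)$ for a dense set of data by means of two second order
resolvents. The simplest earlier proof known to us is due to Picard and
Trostorff \cite[Sections 2, 3 and 4.2]{PT}. They parametrize the m-accretive
restrictions by contractions from $\ker(1-B)$ to $\ker(1+B)$, again with a
Green formula, a closedness argument and a dense range argument. They then
compute the projections onto these kernels for the matrix \eqref{eq:block},
carry the contraction over to the boundary data space, and turn it into a
relation by a Cayley transform. Minty's theorem translates their result into a
statement about maximality. An extension to arbitrary boundary systems, based
on \cite{PT} and Kirszbraun's theorem, is given in \cite{T23}. The proof below
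solves no equation and takes no limit, and it needs no Cayley transform and
neither Minty's nor Kirszbraun's theorem. The Green formula reduces to the
orthogonality of subspaces. We do use the block structure, whereas
\cite{PT,T23} also cover general skew-symmetric operators.

Our tools are classical. The regrouping is Spingarn's partial inverse
\cite{Spingarn}, and the description of adjoints by orthogonal complements of
graphs goes back to von Neumann \cite{vN}. The intersection mentioned above is
$\ker(1-B)$, which is identified with the boundary data space in
\cite[Section 4.2]{PT}. For linear extensions, direct maximality arguments
appear in the work of Wegner \cite{Wegner} and of Waurick and Wegner
\cite[Theorem 2.1]{WW}. What we add is the observation that the partial inverse
splits off the boundary condition as a direct summand.

Section 2 fixes the terminology and recalls the partial inverse. Section 3
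contains the theorem and its proof, followed by the corresponding statement for
skew-selfadjoint restrictions. No result from the cited works is used without
proof.

Hilbert spaces may be real or complex, and $\langle\cdot|\cdot\rangle$ and
$|\cdot|$ stand for inner product and norm. We write $\oplus$ for orthogonal
sums and $\pi_V$ for the orthogonal projection onto a closed subspace $V$.
Operators are identified with their graphs. In particular, every operator $T$
has an inverse relation $T^{-1}=\{(Tv,v)\mid v\in\dom(T)\}$.

\section{The framework}

\subsection{Maximal monotone relations}

\begin{defn*}
A \emph{relation on} a Hilbert space $H$ is a set $R\subseteq H\times H$. It is
\emph{monotone} if
\[
\Re\langle p-p'|q-q'\rangle\geq0\qquad\text{for all }(p,q),(p',q')\in R,
\]
and \emph{maximal monotone} if it is maximal with respect to inclusion among
all monotone relations on $H$.
\end{defn*}

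\begin{lem}[Partial inverse, \cite{Spingarn}]\label{lem:swap}
Let $H=H_0\oplus H_1$, and define $S\colon H\times H\to H\times H$ by
\[
S\bigl((u,v),(u',v')\bigr)\coloneqq\bigl((u,v'),(u',v)\bigr).
\]
A relation $R$ on $H$ is maximal monotone if and only if its image $S[R]$ is.
\end{lem}

\begin{proof}
The map $S$ is linear, is its own inverse, and leaves
$\Re\langle u|u'\rangle+\Re\langle v|v'\rangle$ unchanged. Hence it permutes
the monotone relations on $H$, and it respects inclusion.
\end{proof}

\subsection{Boundary data spaces}

From now on, $H_0$ and $H_1$ are Hilbert spaces and
$H\coloneqq H_0\oplus H_1$. We fix closed, densely defined linear operators
$G_c$ from $H_0$ to $H_1$ and $D_c$ from $H_1$ to $H_0$, put
\[
G\coloneqq-D_c^{*},\qquad D\coloneqq-G_c^{*},
\]
and assume $G_c\subseteq G$ or, equivalently, $D_c\subseteq D$. In the model
case, $G_c$ and $D_c$ are the closures of gradient and divergence on test
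functions. The operator $B$ in \eqref{eq:block} has domain
$\dom(G)\times\dom(D)$. The spaces $\dom(G)$ and $\dom(D)$ carry their graph
inner products.\footnote{In \cite{T14} these Hilbert spaces are written
$H^1(|G|+\mathrm{i})$ and $H^1(|D|+\mathrm{i})$.}

\begin{defn*}[{\cite[Section 5.2]{PTW}}]
The \emph{boundary data space} $\BD(G)$ is the orthogonal complement of
$\dom(G_c)$ in $\dom(G)$, and $\BD(D)$ is that of $\dom(D_c)$ in $\dom(D)$.
The restriction of $D$ to $\BD(D)$ is denoted by $\Db$.
\end{defn*}

The known fact that $\Db$ takes its values in $\BD(G)$ is recovered in
Lemma~\ref{lem:geometry}.

\section{The characterization of maximal monotone realizations}

We prove the following result.

\begin{thm}[{Trostorff, \cite[Theorem 3.1]{T14}}]\label{thm:main}
For a restriction $A\subseteq B$, linear or not, the following are equivalent.
\begin{itemize}
\item[(i)] $A$ is a maximal monotone relation on $H$.
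\item[(ii)] For some maximal monotone relation $h$ on $\BD(G)$,
\begin{equation}\label{eq:domain}
\dom(A)=\Bigl\{(u,v)\in\dom(G)\times\dom(D)\Bigm|
\bigl(\pi_{\BD(G)}u,\Db\pi_{\BD(D)}v\bigr)\in h\Bigr\}.
\end{equation}
\end{itemize}
\end{thm}

The first step is to locate the boundary data inside $H$. Consider the three
closed subspaces
\[
E\coloneqq G_c,\qquad K\coloneqq G\cap D^{-1},\qquad F\coloneqq D_c^{-1}
\]
of $H=H_0\oplus H_1$.

\begin{lem}\label{lem:geometry}
We have
\begin{equation}\label{eq:decomposition}
H=E\oplus K\oplus F,\qquad G=E\oplus K,\qquad D^{-1}=K\oplus F.
\end{equation}
The formula $Jx\coloneqq(x,Gx)$ defines a unitary map $J\colon\BD(G)\to K$, the
operator $\Db$ maps into $\BD(G)$, and for $u\in\dom(G)$ and $v\in\dom(D)$
\begin{equation}\label{eq:traces}
\pi_K(u,Gu)=J\pi_{\BD(G)}u,\qquad \pi_K(Dv,v)=J\Db\pi_{\BD(D)}v.
\end{equation}
\end{lem}

\begin{proof}
By the definition of the adjoint, $G=-D_c^*$ means $G=F^\perp$, and $D=-G_c^*$
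means $D^{-1}=E^\perp$. Thus $K=E^\perp\cap F^\perp$, and the assumption
$G_c\subseteq G$ says that $E\perp F$. This gives \eqref{eq:decomposition}.

The map $u\mapsto(u,Gu)$ is unitary from $\dom(G)$ onto $E\oplus K$ and sends
$\dom(G_c)$ onto $E$. So it sends $\BD(G)$ onto $K$ and intertwines the
projections onto these two spaces. This proves that $J$ is unitary, and gives
the first formula in \eqref{eq:traces}. The same argument for
$v\mapsto(Dv,v)$ gives $\pi_K(Dv,v)=(Dw,w)$ with $w=\pi_{\BD(D)}v$. As an
element of $K$, this pair equals $Jx$ for some $x\in\BD(G)$, and comparing
first entries shows $x=Dw$.
\end{proof}

The second step uses nothing but the decomposition $H=E\oplus K\oplus F$. Write
$p=p_E+p_K+p_F$ for $p\in H$, and for a relation $k$ on $K$ put
\[
\widehat{k}\coloneqq
\bigl\{(p,q)\in(E\oplus K)\times(K\oplus F)\bigm|(p_K,q_K)\in k\bigr\}.
\]
The map $k\mapsto\widehat{k}$ respects inclusion, and it is injective because
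$k=\widehat{k}\cap(K\times K)$.\footnote{The relation $\widehat{k}$ is the
direct sum of $E\times\{0\}$, $k$ and $\{0\}\times F$. So the ``if'' part of
Proposition~\ref{prop:three} is a case of the standard fact that direct sums of
maximal monotone relations are maximal monotone. We prove it directly.}

\begin{prop}\label{prop:three}
A set $R\subseteq(E\oplus K)\times(K\oplus F)$ is a maximal monotone relation
on $H$ if and only if $R=\widehat{k}$ for a maximal monotone relation $k$ on
$K$.
\end{prop}

\begin{proof}
For $p\in E\oplus K$ and $q\in K\oplus F$, orthogonality gives
\begin{equation}\label{eq:pairing}
\langle p|q\rangle=\langle p_K|q_K\rangle.
\end{equation}
In particular, $\widehat{k}$ is monotone whenever $k$ is.

Suppose that $R$ is maximal monotone. By \eqref{eq:pairing}, the relation
$k\coloneqq\{(p_K,q_K)\mid(p,q)\in R\}$ is monotone. For every monotone
relation $\ell\supseteq k$ on $K$ we have
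$R\subseteq\widehat{k}\subseteq\widehat{\ell}$, and the maximality of $R$ makes
both inclusions equalities. Hence $R=\widehat{k}$ and $\ell=k$, so $k$ is
maximal monotone.

Conversely, suppose that $k$ is maximal monotone, and let $(p,q)\in H\times H$
belong to a monotone extension of $\widehat{k}$. For $(x,y)\in k$, compare
$(p,q)$ with
\[
(p_E+q_E+x,\;y+p_F+q_F)\in\widehat{k}.
\]
The difference of the two pairs is
$\bigl(-q_E+(p_K-x)+p_F,\;q_E+(q_K-y)-p_F\bigr)$, so monotonicity yields
\begin{equation}\label{eq:key}
\Re\langle p_K-x|q_K-y\rangle\geq|q_E|^2+|p_F|^2
\qquad\text{for all }(x,y)\in k.
\end{equation}
The right-hand side is non-negative and $k$ is maximal, so $(p_K,q_K)\in k$. We
may therefore take $(x,y)=(p_K,q_K)$ in \eqref{eq:key}, which gives
$q_E=p_F=0$. Thus $(p,q)\in\widehat{k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:decomposition}, the map
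\[
(u,v)\longmapsto S\bigl((u,v),B(u,v)\bigr)=\bigl((u,Gu),(Dv,v)\bigr)
\]
is a bijection from $\dom(G)\times\dom(D)$ onto
$(E\oplus K)\times(K\oplus F)$. It sends $\dom(A)$ onto $S[A]$. By
\eqref{eq:traces}, it sends the right-hand side of \eqref{eq:domain} onto
$\widehat{k}$, where $k=\{(Jx,Jy)\mid(x,y)\in h\}$. So \eqref{eq:domain} means
$S[A]=\widehat{k}$. Since $J$ is unitary, (ii) says that $S[A]=\widehat{k}$ for
some maximal monotone relation $k$ on $K$. By Proposition~\ref{prop:three} and
Lemma~\ref{lem:swap}, this is equivalent to (i).
\end{proof}

This completes the proof. We record some by-products, with $h$ and $k$ related
as above.

\begin{rem}
The relation $h$ in \eqref{eq:domain} is unique, since $k\mapsto\widehat{k}$ is
injective. Moreover, $S$ preserves the sum $p+q$ of a pair $(p,q)$. Hence, for
any $h$, \eqref{eq:domain} implies
\[
\operatorname{ran}(1+A)=\operatorname{ran}(1+\widehat{k})
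=E+J[\operatorname{ran}(1+h)]+F,
\]
and $1+A$ is onto exactly when $1+h$ is. A monotone relation $R$ with $1+R$
onto, that is, an m-accretive one, is maximal monotone: given $(p,q)$ in a
monotone extension, choose $(p',q')\in R$ with $p'+q'=p+q$ and note that
$0\leq\Re\langle p-p'|q-q'\rangle=-|p-p'|^2$. So we also obtain, still without
Minty's theorem, the version of Theorem~\ref{thm:main} in
\cite[Section 4.2]{PT}, which has ``m-accretive'' in both (i) and (ii).
\end{rem}

The same splitting describes the restrictions with $A=-A^*$.

\begin{cor}[{\cite[Corollary 3.8]{T14}}]
The skew-selfadjoint restrictions of $B$ are precisely those given by
\eqref{eq:domain} with a skew-selfadjoint relation $h$ on $\BD(G)$.
\end{cor}

\begin{proof}
For a linear relation $R$, the relation $-R^*$ is the annihilator of $R$ with
respect to the form
\[
\bigl((p,q),(p',q')\bigr)\longmapsto\Re\langle p|q'\rangle+\Re\langle q|p'\rangle.
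\]
Since $S$ is linear and preserves this form, $A$ is skew-selfadjoint if and
only if $S[A]$ is. For linear $k$, testing separately against $E\times\{0\}$,
$\{0\}\times F$ and $k$ shows that $-(\widehat{k})^*=\widehat{-k^*}$. So
$\widehat{k}$ is skew-selfadjoint if and only if $k$ is, or equivalently, $h$
is. Finally, $E\times F$ annihilates
$(E\oplus K)\times(K\oplus F)\supseteq S[A]$. A skew-selfadjoint $S[A]$
therefore contains $E\times F$ and, being linear, equals $\widehat{k}$ with
$k=S[A]\cap(K\times K)$.
\end{proof}

\end{document}
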